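\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\KG}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing\,supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exact Embeddings of Distributions in Algebras of Non-Standard Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
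\maketitle

\begin{abstract}
We embed the sheaf of Schwartz distributions in the sheaf of non-standard smooth functions so that every smooth function is sent exactly to its non-standard extension. No growth condition is imposed and no negligible functions are factored out. Thus the scalars form the field $^*\C$, all smooth non-linear operations are defined, and the transfer principle is available. On the line the embedding commutes with differentiation. On $\R^d$ it acts on tensor distributions and commutes with every differential operator invariant under Euclidean motions. On a Riemannian manifold it acts on currents and commutes with the exterior derivative and its adjoint. On $\R^d$ it lifts the embedding of Todorov and Vernaeve and extends to hyperfunctions. We show that the result is sharp: for $d\geq2$, the operators invariant under a closed group $G\subseteq O(d)$ can be preserved if and only if $G$ is transitive on the unit sphere. In particular, we settle a question of Todorov, affirmatively for $d=1$ and negatively for $d\geq2$.
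\end{abstract}

\section{Introduction}\label{S: Introduction}

\quad In the 1960s, A. Robinson observed that Schwartz distributions can be represented by non-standard smooth functions (Robinson~\cite{Rob}). Such functions can be multiplied and substituted in any smooth function, and every theorem of classical analysis applies to them by the transfer principle. Their restrictions to the near-standard points of an open set $\Omega\subseteq\R^d$ form a differential algebra $\A(\Omega)$ over the field $^*\C$. Its standard counterpart is the algebra of Egorov~\cite{Ego}. The weakness of both algebras lies in the embedding of distributions. Regularization by convolution changes the smooth functions, and so it changes their products.

\quad J.F. Colombeau overcame this difficulty by keeping only the \textbf{moderate} functions and factoring out the \textbf{negligible} ones (Colombeau~\cite{Col84}). His embedding preserves the product of smooth functions, whereas the product of continuous functions cannot be preserved (Schwartz~\cite{Sch}). He later asked how his theory is related to non-standard analysis (Colombeau~\cite{Col92}, p.~5). The algebras $^\rho\E(\Omega)$ of asymptotic functions (Oberguggenberger \& Todorov~\cite{OT}, Todorov \& Vernaeve~\cite{TV}) give a partial answer, since they combine Colombeau's factorization with a field of scalars. But the factorization has a price. Functions such as $e^{\delta}$ are lost, and a classical existence theorem can be used only after polynomial estimates have been added to it.

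It is natural to ask whether the factorization is needed at all. Let $\E(\Omega)=C^\infty(\Omega)$. One would like linear maps $\iota:\D'(\Omega)\to\A(\Omega)$ with the following properties:
\begin{enumerate}
\item $\iota$ is \textbf{local}: it commutes with restriction to open subsets.
\item $\iota$ is \textbf{exact on smooth functions}: $\iota(f)={^*f}$ for all $f\in\E(\Omega)$. In particular, it preserves their product.
\item $\iota$ commutes with \textbf{differentiation}.
\item $\iota$ preserves the \textbf{pairing} with test functions. Together with locality, this implies that it is injective and preserves supports.
\end{enumerate}
The two closest earlier results are these:
\begin{description}
\item[(a)] For convex $\Omega$, Vernaeve~\cite{Ver} constructed an embedding which commutes with the partial derivatives and preserves the product of smooth functions. It does not preserve supports in general.
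\item[(b)] Todorov~\cite{Tod24} constructed an embedding with properties 1, 3 and 4 which is exact on polynomials, but not on all smooth functions.
\end{description}
Todorov (\cite{Tod24}, Section~1) states as an open question whether, for every open set $\Omega\subseteq\R^d$, there is an embedding into $\A(\Omega)$ which is of Colombeau type and preserves supports. He asks this both with and without the requirement that the scalars form a field.

In \textbf{this article}:
\begin{description}
\item[(i)] We settle this question. For $d=1$ there is an embedding with all four properties (Theorem~\ref{T: Existence}). For $d\geq2$, on no non-empty open set can an embedding preserve supports, all partial derivatives and the product of smooth functions (Theorem~\ref{T: Partial Derivatives}). The negative answer also holds for Egorov's algebra.
\item[(ii)] We show that nevertheless \textbf{the factorization can be avoided in every dimension}, once property 3 is stated without reference to coordinates. There is an embedding of tensor distributions on $\R^d$ with properties 1, 2 and 4 which commutes with all differential operators invariant under Euclidean motions. These include the gradient of tensor fields of any rank, the divergence, the curl and the Laplacian. On any Riemannian manifold the same holds for currents, the exterior derivative and its adjoint (Theorem~\ref{T: Existence}).
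\item[(iii)] On $\R^d$ we choose this embedding so that it reduces, modulo negligible functions, to the embedding of \cite{TV} (Theorem~\ref{T: Lifting}). It can also be made to extend to Sato's hyperfunctions (Theorem~\ref{T: Hyperfunctions}).
\item[(iv)] We prove that (ii) is optimal. For $d\geq 2$, a local embedding which is exact on smooth functions and commutes with $\Delta$ commutes with no real scalar operator with constant coefficients other than the polynomials in $\Delta$. No local embedding which is exact on smooth functions commutes with the wave operator (Theorem~\ref{T: Maximality}). Hence the operators invariant under a closed group $G\subseteq O(d)$ can be preserved exactly when $G$ is transitive on the sphere (Corollary~\ref{C: Isotropy}).
\end{description}

By (i), the embedding in (ii) cannot act on tensors component by component when $d\geq 2$. This feature is familiar from the Colombeau theory of tensor distributions (Grosser, Kunzinger, Steinbauer \& Vickers~\cite{GKSV}). Embeddings into Colombeau's factor algebra which commute with the Laplacian of a complete Riemannian manifold are due to Dave, H\"ormann \& Kunzinger~\cite{DHK}. Our embeddings are obtained by saturation, and we do not claim that they are canonical.

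The analytic core of the construction is Section~\ref{S: Removing}, which uses standard analysis only. For the other sections the reader needs the transfer and saturation principles, as presented in (\cite{TV}, Section~6).

\section{Non-Standard Smooth Sections and Elliptic Calculi}\label{S: Calculi}

\quad In this section we describe the target of the embedding and the operators it should preserve. We fix a $\mathfrak{c}^+$-saturated non-standard model with set of individuals $\R$, where $\mathfrak{c}$ is the cardinality of $\R$. This means that every family of at most $\mathfrak{c}$ internal sets with the finite intersection property has non-empty intersection. The distributional model of (\cite{TV}, Section~6) is an example. We omit the asterisk on standard operators.

Let $M$ be a second countable Riemannian manifold without boundary, $V$ a Hermitian vector bundle over $M$, and $\Omega\subseteq M$ an open set. We write $\E(\Omega,V)$, $\D(\Omega,V)$, $\D'(\Omega,V)$ and $\E'(\Omega,V)$ for the smooth, test, distributional and compactly supported distributional sections. The pairing $(u|\tau)$ with a test section $\tau$ of the dual bundle is taken with respect to the Riemannian volume. ``Near $K$'' means ``in an open neighborhood of $K$''.

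\begin{definition}[Non-Standard Smooth Sections]\label{D: Sections}
The set of \textbf{near-standard points} of $\Omega$ is $\mu(\Omega)=\bigcup{^*K}$, where $K$ runs over the compact subsets of $\Omega$. We let
\[
\A(\Omega,V)=\left\{f\!\upharpoonright\!\mu(\Omega): f\in{^*\E}(\Omega,V)\right\},
\]
and we write $\A(\Omega)$ when $V$ is the trivial line bundle. Restrictions, differential operators and the pairing with standard test sections are inherited from ${^*\E}(\Omega,V)$. For $f\in\E(\Omega,V)$ we let $\sigma(f)={^*f}\!\upharpoonright\!\mu(\Omega)$.
\end{definition}

On $\R^d$ the algebras $\A(\Omega)$ form a sheaf of differential algebras with field of scalars $^*\C$ (Todorov~\cite{Tod24}, Section~3). On any $M$, a section which vanishes locally vanishes, so supports are defined. A section is zero on $^*K$ whenever the compact set $K$ misses its support. If $M$ is compact, then $\A(M,V)={^*\E}(M,V)$.

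\begin{definition}[Elliptic Calculus]\label{D: Calculus}
\begin{enumerate}
\item A \textbf{calculus} $\Cal$ on $M$ consists of a countable family of Hermitian bundles, closed under finite direct sums, and complex vector spaces $\Cal(V,W)$ of linear differential operators from $V$ to $W$ with smooth coefficients. These spaces contain the identities and the injections and projections of direct sums. They are closed under composition and under the formal adjoint $P\mapsto P^\dagger$.
\item The calculus is \textbf{elliptic} if there are elliptic operators $L_V\in\Cal(V,V)$ of positive order such that:
\begin{description}
\item[(a)] $PL_V=L_WP$ for all $P\in\Cal(V,W)$;
\item[(b)] every $T\in\Cal(V,V)$ satisfies $F(L_V,T)=0$ for some non-zero polynomial $F\in\C[s,t]$.
\end{description}
\end{enumerate}
\end{definition}

The individual operators of an elliptic calculus need not be elliptic.

\begin{examples}[Elliptic Calculi]\label{Exs: Calculi}
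\begin{enumerate}
\item\label{No: Line} \textbf{The line.} Let $M=\R$, let the bundles be $\R\times\C^n$, and take all matrix operators with constant coefficients. This calculus is elliptic with $L=d/dx$, by the Cayley--Hamilton theorem.

\item\label{No: Tensor} \textbf{Tensor calculus.} Let $M=\R^d$ and let $G$ be a closed subgroup of $O(d)$. The bundles are the trivial ones whose fibers are finite direct sums of the spaces $(\C^d)^{\otimes k}$, $k\geq0$. The calculus $\Cal_G$ consists of the operators $P(\partial)$ with constant coefficients such that $P(g\zeta)=gP(\zeta)g^{-1}$ for all $g\in G$ and $\zeta\in\R^d$. It contains $\nabla$ on tensors of every rank, the permutations and contractions of indices, and the tensor product with the metric.

Suppose that $G$ is transitive on the unit sphere. Then a $G$-invariant polynomial is radial and even, so it is a polynomial in $|\zeta|^2$. This applies to the coefficients of $\det(t-T(\zeta))$ for $T\in\Cal_G(V,V)$. By the Cayley--Hamilton theorem, $\Cal_G$ is elliptic with $L=\Delta$.

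\item\label{No: Hodge} \textbf{Hodge calculus.} Let $M$ be arbitrary and let the bundles be the finite direct sums of the bundles of complex $p$-forms. Take the calculus generated by the exterior derivative $\dd$ and its adjoint, and let $L=\dd\dd^\dagger+\dd^\dagger\dd$. We have $\dd^2=0$ and $\dd\dd^\dagger\dd=L\dd$, as well as the adjoint identities. Hence every matrix entry of an operator in the calculus is a combination of $1,\dd,\dd^\dagger,\dd\dd^\dagger,\dd^\dagger\dd$ with coefficients in $\C[L]$. Thus $\Cal(V,V)$ is a finitely generated $\C[L]$-module, and the powers of any $T$ are linearly dependent over $\C[L]$. So the calculus is elliptic.

\item \textbf{One elliptic operator.} The matrices over $\C[L]$ form an elliptic calculus for every formally self-adjoint elliptic operator $L$ of positive order, for example a Dirac operator.
\end{enumerate}
\end{examples}

\begin{definition}[Exact Embedding]\label{D: Exact}
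An \textbf{exact embedding} for a calculus $\Cal$ is a family of $\C$-linear maps $\iota:\D'(\Omega,V)\to\A(\Omega,V)$, one for each open set $\Omega$ and each bundle $V$ of $\Cal$, such that:
\begin{description}
\item[(E1)] $\iota$ commutes with restriction to open subsets;
\item[(E2)] $\iota(f)=\sigma(f)$ for all $f\in\E(\Omega,V)$;
\item[(E3)] $\iota(Pu)=P\iota(u)$ for all $P\in\Cal(V,W)$;
\item[(E4)] $(\iota(u)|\tau)=(u|\tau)$ for all test sections $\tau$.
\end{description}
\end{definition}

By (E1) and (E4) we have $\supp\iota(u)=\supp u$. In particular, $\iota$ is injective.

\section{Removing Singularities under Differential Constraints}\label{S: Removing}

\quad An exact embedding must respect every local relation of the form ``$Pu$ equals the smooth section $f$''. Finitely many such relations involve different operators on different, overlapping sets. In this section we show that the singularities of $u$ can be removed without disturbing any of them. Throughout, $\Cal$ is an elliptic calculus.

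The first lemma adapts the construction of potentials for operators of constant rank from the characteristic polynomial, due to Rai\c{t}\u{a}~\cite{Rai}.

\begin{lemma}[Potentials]\label{L: Potentials}
For every $P\in\Cal(V,W)$ there are $Q\in\Cal(V,V)$, $R\in\Cal(W,V)$ and a non-zero polynomial $a$ such that the operator $A=a(L_V)$ satisfies
\[
PQ=0,\qquad A=Q+RP,\qquad AQ=QA.
\]
\end{lemma}

\begin{proof}
Let $L=L_V$ and $T=P^\dagger P$, and choose $F\neq0$ with $F(L,T)=0$. After multiplying $F$ by $t$, we can write
\[
F(s,t)=t^r\big(a(s)-h(s,t)\,t\big),\qquad r\geq1,\quad a\neq0.
\]
Let $R=h(L,T)P^\dagger$ and $Q=a(L)-RP$. Then $T^rQ=0$, and $Q$ commutes with $A$. Let $y=Q\varphi$, where $\varphi$ is a test section. If $T^ky=0$ with $k\geq2$, then $\|T^{k-1}y\|^2=\langle T^ky,T^{k-2}y\rangle=0$ in $L^2$. Hence $Ty=0$, and $\|Py\|^2=\langle Ty,y\rangle=0$. Since $\varphi$ is arbitrary, $PQ=0$.
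\end{proof}

The operator $A$ is elliptic, possibly of order zero. So it has a properly supported pseudodifferential parametrix, and $\sing z=\sing Az$ for all distributional sections $z$ (H\"ormander~\cite{Hor3}, Section~18.1). For all $u$ and $z$ we have
\begin{equation}\label{E: Potential}
A(Qz-u)=Q(Az-u)-RPu.
\end{equation}

\begin{lemma}[Removing Singularities]\label{L: Removing}
Let $u\in\E'(M,V)$. For $j=1,\dots,m$, let $P_j\in\Cal(V,W_j)$ and let $K_j$ be a compact set near which $P_ju$ is smooth. Then for every $J\subseteq\{1,\dots,m\}$ there are an open set $O_J$, an operator $Q_J\in\Cal(V,V)$ and a section $z_J\in\E'(O_J,V)$ such that:
\begin{description}
\item[(a)] $P_jQ_J=0$ if $j\in J$, and $O_J\cap K_j=\varnothing$ if $j\notin J$;
\item[(b)] $u-\sum_JQ_Jz_J$ is smooth on $M$.
\end{description}
\end{lemma}

\begin{proof}
First we note that (a) implies
\begin{equation}\label{E: Harmless}
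P_jQ_Jy=0\ \text{ near }K_j,\qquad\text{for all $j$ and all $y\in\E'(O_J,V)$.}
\end{equation}
Let $K_J=\bigcap_{j\in J}K_j$ and $K_\varnothing=M$. We treat the sets $J$ one at a time, in order of non-increasing cardinality. When we reach $J$, let $u'$ be $u$ minus the terms constructed so far. The induction hypothesis is that, for all earlier sets $J'$, (a) holds and $u'$ is smooth near $K_{J'}$. By (\ref{E: Harmless}), $P_ju'=P_ju$ near $K_j$ for every $j$.

The set $Z=K_J\cap\sing u'$ is compact. If $j\notin J$, then $J\cup\{j\}$ was treated earlier, so $Z\cap K_j=\varnothing$. If $j\in J$, then $Z\subseteq K_j$, so $P_ju'$ is smooth near $Z$. Hence there is an open set $O_J\supseteq Z$ which misses $K_j$ for all $j\notin J$, and on which $P_ju'$ is smooth for all $j\in J$.

We apply Lemma~\ref{L: Potentials} to the column $P=(P_j)_{j\in J}$, with $P=0$ if $J=\varnothing$, and we let $Q_J=Q$. Then (a) holds for $J$. A parametrix of $A$ gives a section $z$ such that $Az-u'$ is smooth. Thus $\sing z=\sing u'$. By (\ref{E: Potential}) and ellipticity, $Q_Jz-u'$ is smooth on $O_J$.

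Choose $\chi\in\D(O_J)$ with $\chi=1$ near $Z$, and let $z_J=\chi z$. Then $u'-Q_Jz_J$ is smooth near $Z$, and it is smooth wherever $u'$ is smooth. So it is smooth near $K_J$ and near all earlier $K_{J'}$. This completes the induction step. The last set is $J=\varnothing$, and it gives (b).
\end{proof}

\section{An Exact Embedding of Schwartz Distributions}\label{S: Embedding}

\quad We now pass from finitely many relations to all of them. The method of combining linear algebra with saturation goes back, in this subject, to Todorov~\cite{Tod92} (see also Vernaeve~\cite{Ver}). The new ingredient is Lemma~\ref{L: Removing}.

\begin{theorem}[Existence of an Exact Embedding]\label{T: Existence}
Every elliptic calculus has an exact embedding. In particular, this holds for the calculus of the line, for the tensor calculus $\Cal_{O(d)}$ on $\R^d$, and for the Hodge calculus of every Riemannian manifold.
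\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\mathfrak{X}$ be the disjoint union of the spaces $\D'(\Omega,V)$. It has cardinality at most $\mathfrak{c}$. Consider the internal set of all internal functions $\Phi$ which assign to each element of $^*\mathfrak{X}$ an internal smooth section, over $^*M$, of the corresponding bundle. We write $\Phi(u)$ for $\Phi({^*u})$ and impose two kinds of conditions.
\begin{description}
\item[(R)] Let $u_i\in\D'(\Omega_i,V_i)$ and $S_i\in\Cal(V_i,W)$ for $i=1,\dots,k$. Let $K\subseteq\bigcap_i\Omega_i$ be compact, and suppose that $\sum_iS_iu_i$ equals a smooth section $f$ near $K$. We require that $\sum_iS_i\Phi(u_i)={^*f}$ on $^*K$.
\item[(P)] Let $u\in\D'(\Omega,V)$ and let $\tau$ be a test section on $\Omega$. We require that $(\Phi(u)|\tau)=(u|\tau)$.
\end{description}
Suppose that $\Phi$ satisfies all these conditions, and let $\iota(u)=\Phi(u)\!\upharpoonright\!\mu(\Omega)$. Linearity, (E1) and (E3) are cases of (R) with $f=0$. Property (E2) is the case $k=1$, $S_1=1$. Property (E4) is (P).

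There are at most $\mathfrak{c}$ conditions, and each of them defines an internal set of functions $\Phi$. By saturation it suffices to satisfy finitely many.

{\bf Step 2.} Fix finitely many conditions, and let $u_1,\dots,u_n$ be the distinct elements of $\mathfrak{X}$ which occur in them. Choose $\chi_i\in\D(\Omega_i)$ equal to $1$ near all the sets $K$ and $\supp\tau$ which occur in a condition together with $u_i$. Let
\[
u=(\chi_1u_1,\dots,\chi_nu_n)\in\E'(M,V),\qquad V=V_1\oplus\dots\oplus V_n.
\]
The chosen conditions on $v=(\Phi(u_1),\dots,\Phi(u_n))$ now take the form
\begin{equation}\label{E: Finite Problem}
P_jv={^*(P_ju)}\ \text{ on }{^*K_j}\quad(1\leq j\leq m),\qquad
(v|\tau_l)=(u|\tau_l)\quad(1\leq l\leq r).
\end{equation}
Here $P_j\in\Cal(V,W_j)$, the section $P_ju$ is smooth near $K_j$, and the $\tau_l$ are test sections of the dual of $V$. Any internal smooth solution $v$ gives a suitable $\Phi$, because we may let $\Phi$ be zero at all other arguments.

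{\bf Step 3.} We apply Lemma~\ref{L: Removing}. For $y=(y_J)\in\bigoplus_J\E'(O_J,V)$ let
\[
N(y)=\sum_JQ_Jy_J,\qquad \Lambda(y)=\big((N(y)|\tau_l)\big)_{l=1}^r\in\C^r.
\]
Then $u=v_0+N(z)$, where $z=(z_J)$ and $v_0\in\D(M,V)$. Let $Y=\bigoplus_J\D(O_J,V)$. By (\ref{E: Harmless}), for every $y\in Y$ the smooth section $v_0+N(y)$ satisfies $P_j(v_0+N(y))=P_ju$ near $K_j$.

The space $Y$ is weakly dense in $\bigoplus_J\E'(O_J,V)$, the map $\Lambda$ is weakly continuous, and the subspace $\Lambda(Y)$ of $\C^r$ is closed. Hence $\Lambda(z)=\Lambda(y)$ for some $y\in Y$. The non-standard extension of $v_0+N(y)$ solves (\ref{E: Finite Problem}).
\end{proof}

We turn to the connection with Colombeau theory. Let $\rho$ be a positive infinitesimal. Let $\theta\in{^*\D}(\R^d)$ be real, even and supported in the ball of radius $\rho$ about the origin, with
\[
\int\theta=1,\qquad \int|\theta|\leq2,\qquad \int x^\alpha\theta(x)\,dx=0\quad\text{for all standard }\alpha\neq0.
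\]
In the distributional model of \cite{TV}, the canonical pair $\theta=\langle\varphi\rangle$, $\rho=\langle R_\varphi\rangle$ has these properties. For that pair, the embedding $E_\Omega:\D'(\Omega)\to{^\rho\E}(\Omega)$ of \cite{TV} sends $u$ to the class of a moderate function which equals the convolution ${^*u}\star\theta$ on $\mu(\Omega)$.

A number is called \textbf{negligible} if its absolute value is at most $\rho^q$ for every $q\in\N$. A section in $\A(\Omega,V)$ is negligible if all its standard derivatives, including the section itself, take negligible values. Taylor's formula gives
\begin{equation}\label{E: Taylor}
\sup\left|\partial^\alpha({^*f}\star\theta-{^*f})\right|\leq\rho^q
\qquad\text{for all $f\in\D(\R^d)$ and all standard $\alpha,q$.}
\end{equation}

\begin{theorem}[Lifting Colombeau's Embedding]\label{T: Lifting}
Let $\Cal$ be the calculus of the line, or the tensor calculus $\Cal_G$ with $G$ transitive on the sphere. Then $\Cal$ has an exact embedding $\iota$ such that $\iota(u)-{^*u}\star\theta$ is negligible for every $u$.
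\end{theorem}

\begin{proof}
To the conditions (R) and (P) we add, for every $u\in\D'(\Omega,V)$, every compact $K\subseteq\Omega$ and all standard $\alpha,q$, the internal condition
\[
\left|\partial^\alpha\big(\Phi(u)-{^*u}\star\theta\big)\right|\leq\rho^q\quad\text{on }{^*K}.
\]
There are still at most $\mathfrak{c}$ conditions. Since $\rho$ is infinitesimal, the cut-offs of Step 2 do not change the convolutions on the relevant sets $^*K$. So, in the notation of Steps 2 and 3, it suffices to solve (\ref{E: Finite Problem}) with $v-{^*u}\star\theta$ negligible.

Let $y'={^*z}\star\theta$, which belongs to $^*Y$, and let $e=\Lambda(y')-\Lambda(z)$. Since $\Lambda(z)\in\Lambda(Y)$, we have $e\in{^*(\Lambda(Y))}$. The operators $Q_J$ commute with convolution, so
\[
e_l=\big({^*(N(z))}\,\big|\,{^*\tau_l}\star\theta-{^*\tau_l}\big).
\]
The standard distribution $N(z)$ has compact support and finite order. Hence $e$ is negligible by (\ref{E: Taylor}).

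Let $S:\Lambda(Y)\to Y$ be a standard linear right inverse of $\Lambda$, and let $v={^*v_0}+N(y'-Se)$. Then $v$ solves (\ref{E: Finite Problem}), by transfer of (\ref{E: Harmless}) and because $\Lambda(y'-Se)=\Lambda(z)$. Finally,
\[
v-{^*u}\star\theta=({^*v_0}-{^*v_0}\star\theta)-N(Se).
\]
The first term is negligible by (\ref{E: Taylor}). The second is a finite combination of standard test sections with negligible coefficients.
\end{proof}

Thus the embedding $E_\Omega$ of \cite{TV} is the reduction of $\iota$ modulo negligible functions. The operators outside the calculus are also preserved to a large extent.

\begin{corollary}[Other Operators]\label{C: Other Operators}
Let $\iota$ be as in Theorem~\ref{T: Lifting}, and let $P$ be any operator with constant coefficients between bundles of the calculus, for example a partial derivative. Then $\iota(Pu)-P\iota(u)$ is negligible, has pairing zero with every test section, and vanishes outside $\sing u$.
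\end{corollary}

\begin{proof}
The first statement holds because $P$ commutes with convolution. The second follows from (E4) by integration by parts. The third follows from (E1) and (E2).
\end{proof}

\begin{remark}[Real Distributions]\label{R: Real}
The first three calculi in Examples~\ref{Exs: Calculi} are stable under complex conjugation. For them we may replace $\iota(u)$ by $\frac12\big(\iota(u)+\overline{\iota(\bar u)}\big)$, which keeps all the properties above. Real distributions then have real images.
\end{remark}

\begin{examples}[Non-Linear Operations and Cauchy Problems]
\begin{enumerate}
\item Let $F\in C^\infty(\R^k)$ have arbitrary growth, and let $u_1,\dots,u_k$ be real distributions on $\Omega$. Then $F(\iota(u_1),\dots,\iota(u_k))\in\A(\Omega)$ is defined and obeys the chain rule. It equals $\sigma(F(u_1,\dots,u_k))$ on every open set where the $u_i$ are smooth. For instance, $e^{\iota(\delta)}-1$ has support $\{0\}$.

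\item Let $M$ be compact, let $\iota$ be an exact embedding for the Hodge calculus, and let $q,a,b$ be arbitrary distributions on $M$. By transfer, the problem
\[
\partial_t^2w-\Delta w+\iota(q)\,w=0,\qquad w|_{t=0}=\iota(a),\qquad\partial_tw|_{t=0}=\iota(b)
\]
has exactly one solution in ${^*\E}(\R\times M)$. No sign or growth condition on $q$ is needed. Suppose that $q,a,b$ agree with smooth functions $q_0,a_0,b_0$ near the closed ball of radius $r$ about $x_0$, and let $w_0$ be the classical solution for $q_0,a_0,b_0$. By (E1), (E2) and transfer of the finite speed of propagation, $w={^*w_0}$ holds exactly on the cone $\dist(x,x_0)+|t|<r$.
\end{enumerate}
\end{examples}

\section{Hyperfunctions}\label{S: Hyperfunctions}

\quad Oberguggenberger (\cite{Ober}, Problem~27.2) asked for a differential algebra containing the hyperfunctions. Debrouwere, Vernaeve \& Vindas~\cite{DVV} constructed one which preserves the product of real analytic functions. They showed that this is optimal when differential operators of infinite order are also required to act. In this section we show that, for our operators of finite order, the product of all smooth functions can be preserved.

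Let $\Cal$ be as in Theorem~\ref{T: Lifting}, and let $\mathcal{B}$ be the sheaf of hyperfunctions on $\R^d$. We use the following facts (H\"ormander~\cite{Hor1}, Chapter~IX). The sheaf $\mathcal{B}$ is flabby and contains $\D'$. A hyperfunction with compact support can be convolved with a fundamental solution. If $A$ is elliptic with constant coefficients, then every hyperfunction solution of $Az=0$ is analytic. Since $A$ is locally solvable in $\D'$, it follows that $z$ is a distribution wherever $Az$ is one.

\begin{lemma}[Reduction to Distributions]\label{L: Hyper}
Let $u\in\mathcal{B}(\R^d,V)$ have compact support. For $j=1,\dots,m$, let $P_j\in\Cal(V,W_j)$ and let $K_j$ be a compact set near which $P_ju$ is a distribution. Let $\pi\in\Cal(V,W)$ be such that $\pi u$ is a distribution on $\R^d$. Then there are $O_J$ and $Q_J$ satisfying {\rm(a)} of Lemma~\ref{L: Removing} and $\pi Q_J=0$, and hyperfunctions $z_J$ with compact support in $O_J$, such that $u-\sum_JQ_Jz_J$ is a distribution.
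\end{lemma}

\begin{proof}
We follow the induction of Lemma~\ref{L: Removing}, reading ``a distribution'' for ``smooth'' and adding $\pi$ to every column $P$. Then $\pi u'=\pi u$ at every step. The role of $\sing u'$ is played by the compact set $\Sigma$ of points near which $u'$ is not a distribution. We choose $Z=K_J\cap\Sigma$, $O_J$ and $Q_J$ as before, and solve $Az=u'$ by convolution. Then $z$ is a distribution outside $\Sigma$. By (\ref{E: Potential}), $Q_Jz-u'$ is a distribution on $O_J$.

Only the cut-off needs a new argument. Choose an open set $U\supseteq Z$ with compact closure in $O_J$. The compact set $K_J\cap\partial U$ misses $\Sigma$. Choose $\psi\in\D(\R^d\setminus\Sigma)$ equal to $1$ near this set, and let $z'=z-\psi z$. By flabbiness there is a hyperfunction $z_J$ which equals $z'$ on $U$ and has support in $\overline{U}\cap\supp z'$.

On $U$, the section $u'-Q_Jz_J=(u'-Q_Jz)+Q_J(\psi z)$ is a distribution. Near a point of $K_J\setminus U$, we have $z_J=0$ and $u'$ is a distribution. Finally, every earlier set $J'$ contains an index $j\notin J$, so $K_{J'}$ misses $O_J$ and nothing changes near it. This completes the induction step.
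\end{proof}

\begin{theorem}[Embedding of Hyperfunctions]\label{T: Hyperfunctions}
The embedding in Theorem~\ref{T: Lifting} can be chosen so that it extends to linear maps $\iota:\mathcal{B}(\Omega,V)\to\A(\Omega,V)$ which satisfy {\rm(E1)--(E3)} and preserve supports.
\end{theorem}

\begin{proof}
We enlarge $\mathfrak{X}$ to the disjoint union of the spaces $\mathcal{B}(\Omega,V)$, which again has cardinality $\mathfrak{c}$. We impose (R) for all its elements. For the distributions we also impose (P) and the conditions in the proof of Theorem~\ref{T: Lifting}. We add one more kind of condition:
\begin{description}
\item[(N)] If $B\subseteq\Omega$ is a closed ball and $u\in\mathcal{B}(\Omega,V)$ is not a distribution on the interior of $B$, then $\Phi(u)$ does not vanish identically on $^*B$.
\end{description}
Suppose that all the conditions hold and that $\iota(u)$ vanishes on an open set. By (N), $u$ is a distribution on that set. By (E1) and (E4), it is zero there. So $\iota$ preserves supports, and it remains to satisfy finitely many conditions.

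As in Step 2 of Theorem~\ref{T: Existence}, we collect the elements which occur into one section $u$ with compact support. For those which are not distributions we use flabbiness in place of the cut-offs $\chi_i$, and we count the balls $B$ among the relevant compact sets. Let $\pi$ be the projection onto the components which come from distributions.

By Lemma~\ref{L: Hyper}, $\tilde u=u-\sum_JQ_Jz_J$ is a distribution with compact support. It satisfies $\pi\tilde u=\pi u$, and $P_j\tilde u=P_ju$ near $K_j$. The proof of Theorem~\ref{T: Lifting}, applied to $\tilde u$, gives an internal smooth $v$ which satisfies all the chosen conditions except possibly those of type (N). The same is true of $v+{^*(N(y))}$ for every $y\in Y$, where $N$ and $Y$ are now formed from the $Q_J$ and $O_J$ of Lemma~\ref{L: Hyper}.

Consider a condition (N) for the component $u_i$ and the ball $B$. We claim that the linear map $y\mapsto N(y)_i\!\upharpoonright\!B$ on $Y$ is not zero. Otherwise, for every $J$, the $i$-th block row of $Q_J$ would be the zero operator on the intersection of $O_J$ with the interior of $B$. Then $u_i=\tilde u_i$ on the interior of $B$, contrary to the hypothesis in (N).

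Choose $y$ outside the kernels of these finitely many maps. Each condition (N) fails for $v+t\,{^*(N(y))}$ for at most one $t\in\C$. Hence some $t$ satisfies all of them.
\end{proof}

\section{The Limits of Exactness}\label{S: Limits}

\quad In this section $d\geq2$ and $\Omega\subseteq\R^d$ is a single non-empty open set. After a translation we may assume that $0\in\Omega$. We consider scalar distributions only, and we do not assume (E4).

The obstruction is that a solution of a differential equation may have its singularities on a line although no non-zero solution has its support close to that line. This contrast is classical (John~\cite{John}, H\"ormander~\cite{Hor1}, Chapter~VIII). In the plane it appears for the Klein--Gordon operator
\[
\KG=\partial_x\partial_y-1 .
\]
Let $H$ be the Heaviside function, and let
\begin{equation}\label{E: Riemann}
f_0(x,y)=\sum_{n=0}^\infty\frac{(xy)^n}{(n!)^2},\qquad u_0(x,y)=H(x)f_0(x,y).
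\end{equation}
Then $\KG f_0=0$ and $(x\partial_x-y\partial_y)f_0=0$. Since $\partial_yf_0(0,y)=0$, we also have $\KG u_0=0$. The function $u_0$ jumps by $1$ across the line $x=0$.

\begin{lemma}[Solutions in a Strip]\label{L: Strip}
Let $g$ be a distribution on the square $(-r,r)^2$ with support in $|x|\leq r/2$. If $\KG g=0$, then $g=0$.
\end{lemma}

\begin{proof}
The moments $g_k(y)=\int x^kg(x,y)\,dx$ are distributions in $y$. From $g=\partial_x\partial_yg$ we get $g_0=0$ and $g_k=-kg_{k-1}'$ for $k\geq1$. So all moments vanish. Since the polynomials are dense in $C^\infty(\R)$, we have $g=0$.
\end{proof}

In the next theorem we do not even assume that $\iota(f)=\sigma(f)$ for smooth $f$.

\begin{theorem}[Partial Derivatives]\label{T: Partial Derivatives}
Let $d\geq2$. There is no linear map $\iota:\D'(\Omega)\to\A(\Omega)$ which commutes with the partial derivatives, preserves supports, and satisfies $\iota(fg)=\iota(f)\iota(g)$ for all $f,g\in\E(\Omega)$.
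\end{theorem}

\begin{proof}
Suppose that $\iota$ exists, and let $x,y$ be the first two coordinates. Choose a cube $C=[-r,r]^d\subseteq\Omega$ on which $f_0$ has no zeros.

The function $\iota(1)$ is an idempotent with zero gradient and support $\Omega$, so $\iota(1)=1$ on $^*C$. Hence $\iota(x)=x+a$ and $\iota(y)=y+b$ on $^*C$ for some $a,b\in{^*\C}$. Let
\[
\phi=\iota(f_0),\qquad v=\iota(u_0),\qquad \Gamma=(x+a)\partial_x-(y+b)\partial_y.
\]
The hypotheses give the following statements on $^*C$:
\begin{equation}\label{E: Relations}
\KG v=0,\qquad\Gamma\phi=0,\qquad v=0\ \text{ for }x\leq-r/2,\qquad v=\phi\ \text{ for }x\geq r/2.
\end{equation}
Moreover, $\phi$ has no zeros in $^*C$, since $f_0g=1$ near $C$ for some $g\in\E(\Omega)$. By transfer there are standard numbers $a,b\in\C$ and standard smooth functions $\phi,v$ with all these properties on $C$. We restrict them to the $(x,y)$-plane.

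A direct computation shows that $\Gamma$ commutes with $\KG$, so $\KG\Gamma v=0$. By (\ref{E: Relations}), $\Gamma v$ has support in $|x|\leq r/2$. Lemma~\ref{L: Strip} gives $\Gamma v=0$. Differentiating in $x$ and using $\partial_x\partial_yv=v$, we obtain
\[
\partial_x\big((x+a)\partial_xv\big)=(y+b)\,v.
\]
Put $y=0$, and let $x_0$ be the largest number such that $v$ vanishes on $[-r,x_0]$. Since $\phi$ has no zeros, $-r/2\leq x_0<r/2$. Integration gives
\[
(x+a)\,v'(x)=b\int_{x_0}^xv(s)\,ds.
\]
Whether or not $x_0+a=0$, the quotient $(x-x_0)/(x+a)$ is bounded for $x>x_0$ close to $x_0$. Hence there is a constant $c$ such that $|v'(x)|\leq c\sup_{[x_0,x]}|v|$ for these $x$. Therefore
\[
\sup_{[x_0,x]}|v|\leq c\,(x-x_0)\sup_{[x_0,x]}|v|.
\]
So $v$ vanishes on an interval to the right of $x_0$, a contradiction.
\end{proof}

For the next two results, let $\iota:\D'(\Omega)\to\A(\Omega)$ be a linear map such that
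\begin{equation}\label{E: Local}
\supp\iota(u)\subseteq\supp u\ \text{ for all }u,\qquad \iota(f)=\sigma(f)\ \text{ for all }f\in\E(\Omega).
\end{equation}
Fix $r>0$ such that the closure of the ball $B=\{|x|<2r\}$ lies in $\Omega$.

\begin{lemma}[Thin Solutions]\label{L: Thin}
Suppose that $\iota$ commutes with an operator $T$ with constant coefficients. Let $u\in\D'(\R^d)$ be such that $Tu$ is smooth and $\sing u$ is a line $\ell$ through $0$. Then for every $\varepsilon>0$ there is $w\in\D'(B)$ such that $Tw=0$, $w-u$ is smooth, and $\supp w\subseteq\{x:\dist(x,\ell)\leq\varepsilon\}$.
\end{lemma}

\begin{proof}
Let $K=\{x\in\overline{B}:\dist(x,\ell)\geq\varepsilon\}$. Near $K$, the distribution $u$ agrees with some $f\in\E(\Omega)$. By (\ref{E: Local}), $\iota(u)={^*f}$ on $^*K$. Also $T\iota(u)={^*(Tu)}$ on ${^*\overline{B}}$. By transfer there is a standard smooth function $v$ with $v=f$ on $K$ and $Tv=Tu$ on $\overline{B}$. Let $w=u-v$.
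\end{proof}

We need two classical results from H\"ormander~\cite{Hor1}. Let $T$ have constant coefficients and principal symbol $p$.
\begin{description}
\item[(H1)] (Theorem~8.3.8.) Suppose that $p$ is real and that $\nabla p(\xi)\neq0$ for all real $\xi\neq0$. If $p(\xi_0)=0$ for a real $\xi_0\neq0$, then there is $u\in\D'(\R^d)$ such that $Tu$ is smooth and $\sing u=\R\,\nabla p(\xi_0)$.
\item[(H2)] (Holmgren's theorem, Theorem~8.6.5.) If $Tw=0$, and a real smooth function $h$ has a local maximum on $\supp w$ at a point $x$ with $\nabla h(x)\neq0$, then $p(\nabla h(x))=0$.
\end{description}

\begin{theorem}[Maximality]\label{T: Maximality}
Let $d\geq2$ and let $\iota$ satisfy {\rm(\ref{E: Local})}.
\begin{description}
\item[(i)] If $\iota$ commutes with $\Delta$ and with $P\in\R[\partial_1,\dots,\partial_d]$, then $P\in\R[\Delta]$.
\item[(ii)] $\iota$ does not commute with any operator $\Box=\sum_{j=1}^d\pm\partial_j^2$ in which both signs occur.
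\end{description}
\end{theorem}

\begin{proof}
Suppose that (i) or (ii) fails. Then $\iota$ commutes with all polynomials in $\Delta$ and $P$, where $P\notin\R[\Delta]$, or with all polynomials in $\Box$.

{\bf Case $d=2$.} We first find a non-zero operator $T$ which commutes with $\iota$ and is divisible by $\KG$. In (ii) we use linear coordinates in which $\Box=\partial_x\partial_y$, and take $T=\KG$.

In (i), the polynomial $P(\zeta)$ is not radial. So the Jacobian of $\zeta_1^2+\zeta_2^2$ and $P(\zeta)$ is not identically zero, and these two polynomials are algebraically independent. Their restrictions to the curve $\zeta_1\zeta_2=1$ are rational functions of $\zeta_1$, so they are annihilated by some non-zero polynomial $F$ in two variables. The operator $T=F(\Delta,P)$ is non-zero, and it is divisible by the irreducible polynomial $\KG$.

Write $T=\KG^kT_0$ with $T_0$ prime to $\KG$. We apply Lemma~\ref{L: Thin} to the function $u_0$ in (\ref{E: Riemann}), with $\varepsilon=r/2$. Using Lemma~\ref{L: Strip} $k$ times, we get $T_0w=0$ on $(-r,r)^2$. Also $\KG w=\KG(w-u_0)$ is smooth. So $Sw$ is smooth on the square for every $S$ in the ideal generated by $\KG$ and $T_0$.

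Since $\KG$ and $T_0$ are coprime, this ideal contains a non-zero polynomial in $\partial_x$ alone and one in $\partial_y$ alone. Hence it contains an operator with principal part $\partial_x^{2n}+\partial_y^{2n}$ for some $n\geq1$. This operator is elliptic, so $w$ is smooth on the square. That contradicts the jump of $u_0$.

{\bf Case $d\geq3$.} We first find an operator $T$ which commutes with $\iota$ and whose principal symbol $p$ satisfies the hypotheses of (H1) and vanishes on no real hyperplane. In (ii) we take $T=\Box$. A subspace on which its symbol vanishes has dimension at most $d/2<d-1$.

In (i) we subtract a polynomial in $\Delta$ from $P$, so that the top homogeneous part $q$ of $P$, of degree $m\geq1$, is not constant on the unit sphere. The sphere is connected, so $q^2$ is not constant on it either. Let $T=P^2-c\Delta^m$. Up to sign, its principal symbol is $p=q^2-c|\xi|^{2m}$. By Sard's theorem, infinitely many values $c$ of $q^2$ on the sphere are regular values. For each of them $p$ has a non-zero real zero, and $\nabla p\neq0$ at every such zero. At the other points $\nabla p\neq0$ by Euler's identity. Since $d\geq3$, any two hyperplanes through $0$ share a unit vector. So $p$ vanishes on a hyperplane for at most one $c$, and we avoid that value.

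Let $u$ be given by (H1), with $\sing u=\R e$ and $|e|=1$. Choose a unit vector $\nu\perp e$ with $p(\nu)\neq0$. Then choose $\kappa>0$ such that $p(\nu-2\kappa te)\neq0$ for $|t|\leq r$. We apply Lemma~\ref{L: Thin} with $\varepsilon<\min\{r,\kappa r^2\}$.

The set $\{x\in\supp w:|e\cdot x|\leq r\}$ is compact, and it contains $0$ because $w$ is singular there. On this set the function
\[
h(x)=\nu\cdot x-\kappa(e\cdot x)^2
\]
is zero at $0$ and negative where $|e\cdot x|=r$. So it attains its maximum at a point $x$ with $|e\cdot x|<r$. At that point $p(\nabla h(x))=p(\nu-2\kappa(e\cdot x)e)\neq0$, which contradicts (H2).
\end{proof}

\begin{corollary}[Isotropy Is Necessary and Sufficient]\label{C: Isotropy}
Let $d\geq2$ and let $G$ be a closed subgroup of $O(d)$. The tensor calculus $\Cal_G$ has an exact embedding if and only if $G$ is transitive on the unit sphere.
\end{corollary}

\begin{proof}
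If $G$ is transitive, we apply Theorem~\ref{T: Existence} and \#\ref{No: Tensor} in Examples~\ref{Exs: Calculi}. Otherwise the sphere contains two disjoint compact orbits. By the Weierstrass theorem, some real polynomial is positive on one of them and negative on the other. Its average over $G$ is an invariant real polynomial $P$ which is not radial. Both $\Delta$ and $P(\partial)$ belong to $\Cal_G$, and an exact embedding satisfies (\ref{E: Local}). So none exists, by Theorem~\ref{T: Maximality}.
\end{proof}

\begin{remark}[Egorov's Algebra]\label{R: Egorov}
Theorems~\ref{T: Partial Derivatives} and~\ref{T: Maximality} do not depend on the scalars being a field. Fix any proper filter on an index set. Replace $\A(\Omega)$ by the algebra of nets of smooth functions, modulo the nets which vanish on each compact set for almost all indices. Egorov's algebra is the case of the Fr\'echet filter on $\N$.

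We used transfer only to obtain standard functions which satisfy finitely many identities on compact sets. For nets we instead choose an index at which these identities hold. In Theorem~\ref{T: Partial Derivatives} we include the identity $\iota(f_0)\iota(g)=\iota(1)$ on $C$, and we choose the index so that the representative of $\iota(1)$ equals $1$ on $C$. This is possible because $\iota(1)$ does not vanish on the interior of $C$. The rest of the proofs is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Col84} J.F. Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland Math. Studies 84, Amsterdam, 1984.

\bibitem{Col92} J.F. Colombeau, \emph{Multiplication of Distributions}, Lecture Notes in Math. 1532, Springer, Berlin, 1992.

\bibitem{DHK} S. Dave, G. H\"ormann and M. Kunzinger, \emph{Optimal regularization processes on complete Riemannian manifolds}, arXiv:1003.3341.

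\bibitem{DVV} A. Debrouwere, H. Vernaeve and J. Vindas, \emph{A nonlinear theory of infrahyperfunctions}, arXiv:1701.06996.

\bibitem{Ego} Yu.V. Egorov, \emph{A contribution to the theory of generalized functions}, Russian Math. Surveys 45:5 (1990), 1--49.

\bibitem{GKSV} M. Grosser, M. Kunzinger, R. Steinbauer and J.A. Vickers, \emph{A global theory of algebras of generalized functions. II. Tensor distributions}, New York J. Math. 18 (2012), 139--199.

\bibitem{Hor1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Hor3} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{John} F. John, \emph{Continuous dependence on data for solutions of partial differential equations with a prescribed bound}, Comm. Pure Appl. Math. 13 (1960), 551--585.

\bibitem{Ober} M. Oberguggenberger, \emph{Multiplication of Distributions and Applications to Partial Differential Equations}, Pitman Research Notes in Math. 259, Longman, Harlow, 1992.

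\bibitem{OT} M. Oberguggenberger and T. Todorov, \emph{An embedding of Schwartz distributions in the algebra of asymptotic functions}, Internat. J. Math. Math. Sci. 21 (1998), 417--428.

\bibitem{Rai} B. Rai\c{t}\u{a}, \emph{Potentials for $\mathcal{A}$-quasiconvexity}, arXiv:1803.01040.

\bibitem{Rob} A. Robinson, \emph{Non-Standard Analysis}, North-Holland, Amsterdam, 1966.

\bibitem{Sch} L. Schwartz, \emph{Sur l'impossibilit\'e de la multiplication des distributions}, C. R. Acad. Sci. Paris 239 (1954), 847--848.

\bibitem{Tod92} T. Todorov, \emph{Pointwise kernels of Schwartz distributions}, Proc. Amer. Math. Soc. 114 (1992), 817--819.

\bibitem{Tod24} T.D. Todorov, \emph{Non-standard version of Egorov algebra of generalized functions}, arXiv:2403.07206 (2024).

\bibitem{TV} T.D. Todorov and H. Vernaeve, \emph{Full algebra of generalized functions and non-standard asymptotic analysis}, Logic and Analysis 1 (2008), 205--234; arXiv:0712.2603.

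\bibitem{Ver} H. Vernaeve, \emph{Optimal embeddings of distributions into algebras}, Proc. Edinburgh Math. Soc. 46 (2003), 373--378.

\end{thebibliography}
\end{document}
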